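\documentclass[reprint, amsmath, amssymb, prl]{revtex4-1}

\newcommand{\Md}{\overline{\mathbf{M}}}
\newcommand{\Zd}{\overline{\mathbf{Z}}}
\newcommand{\Vd}{\overline{\mathbf{V}}}
\newcommand{\Pd}{\overline{\mathbf{P}}}
\newcommand{\Dd}{\overline{\mathbf{D}}}
\newcommand{\Id}{\overline{\mathbf{I}}}
\newcommand{\Gd}{\overline{\mathbf{G}}}
\newcommand{\Lambdav}{\boldsymbol{\Lambda}}
\newcommand{\Fv}{\mathbf{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\curl}{\nabla\times}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Casimir Force for Nearly Touching Objects Using Gap-Graded Boundary Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boundary element methods give the Casimir force between arbitrary conductors from the determinant of an impedance matrix, but their accuracy and cost have not been controlled when the objects nearly touch. For perfect conductors of Lipschitz shape, we prove that triangles of size $\delta$ times the local gap give the Casimir energy with relative error $O(\delta)$. The constant does not depend on the gap, the number of objects, or the temperature, and a corresponding bound holds for the zero temperature force. For two spheres of radius $R$ at a gap $d$, a fixed accuracy then takes $O(R/d)$ unknowns, and we show that no basis of currents can improve this order. When the determinant is replaced by randomly sampled local scattering problems, the force is found from linear systems whose number and size are independent of the gap.
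\end{abstract}

\maketitle

\section{Introduction}
Casimir forces matter most in devices and experiments where the gap $d$ between two objects is much smaller than their size $R$. For general shapes, the standard tool is the method of Reid, Rodriguez, White, and Johnson (RRWJ), which obtains the energy from the determinant of a method of moments matrix\cite{RRWJ,FSC}. Atkins \emph{et al.}\cite{Atkins} used the argument principle to replace this matrix with that of the Augmented Electric Field Integral Equation (A-EFIE)\cite{Qian}, which avoids the low frequency breakdown. Later work added domain decomposition\cite{AtkinsDD} and Krylov methods\cite{Sun}, and Strohmaier and Waters\cite{SW} proved that the undiscretized determinant gives the Casimir energy of Lipschitz conductors. However, these results do not say how many unknowns a given accuracy requires as the gap closes, and the best way to reach large problems has been left open\cite{Johnson,FSC}. Convergence theory for Fredholm determinants\cite{Bornemann} treats a fixed operator, whereas here the operator becomes singular and the energy diverges as $d\to0$. The scaling with $R/d$ has been studied for spheres and planes, using multipoles\cite{Hartmann} and the more economical plane waves\cite{Spreng}, by asymptotic arguments and numerical tests. Graded meshes have been analyzed for static fields between nearly touching inclusions\cite{Li}, where there is no sum over modes or frequencies.

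In this paper we prove error bounds for the RRWJ and A-EFIE determinants that are uniform in the gap, for any number of perfect electrical conductors (PEC) with edges, corners, and arbitrary topology. To our knowledge these are the first such bounds. We then show that the resulting number of unknowns has the optimal dependence on the gap for spheres and capsules, the two examples of Ref.~\cite{Atkins}. Finally, we give a local formulation of the force that is not subject to this limit.

\section{Derivation}
The RRWJ method expands the surface current in $N$ Rao-Wilton-Glisson (RWG) functions $\Lambdav_n$\cite{RWG}. At zero temperature it gives
\begin{align}
\En_h=-\frac{\hbar c}{2\pi}\int_0^\infty I_h\,d\kappa,\qquad
I_h=-\ln\frac{\det\Md}{\det\Md_\infty}, \label{RRWJ}
\end{align}
where $\Md$ is the Galerkin matrix of the kernel
\begin{align}
\Gd_\kappa=\left[\Id-\frac{\nabla\nabla}{\kappa^2}\right]g,\qquad g=\frac{e^{-\kappa r}}{4\pi r},
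\end{align}
and $\Md_\infty$ retains only the blocks that couple an object to itself. The force $\Fv_h$ on the first object is the negative gradient of $\En_h$ when that object moves together with its mesh. In terms of the vector potential, patch, and incidence matrices of Ref.~\cite{Atkins}, $\Md=\Vd+\kappa^{-2}\Dd^T\Pd\,\Dd$. For a mesh of $N_T$ triangles, a Schur complement shows that the A-EFIE matrix satisfies
\begin{align}
\det\Zd_A=\det\begin{bmatrix}\Vd&\Dd^T\Pd\\ \Dd&-\kappa^2\Id\end{bmatrix}=(-\kappa^2)^{N_T}\det\Md .
\end{align}
The prefactor cancels on normalization, so the two formulations have the same discretization error.

For the exact problem we use Theorems 1.1 and 1.3 of Ref.~\cite{SW}. For disjoint bounded Lipschitz conductors with connected exterior, the normalized electric field integral operator on $H^{-1/2}(\mathrm{div})$ differs from the identity by a trace class operator. Its negative log determinant $I(\kappa)$ is continuous at $\kappa=0$ and decays exponentially. Equation \eqref{RRWJ} with $I$ in place of $I_h$ is the Casimir energy $\En$, and we write $\Fv$ for its negative gradient.

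Let the objects be such conductors $K_1,\dots,K_m$, regarded as closed solids with surfaces $\Gamma_i$. Their unions are $K$ and $\Gamma$, and $d$ is the smallest gap. We take them to be polyhedra for now and treat curved surfaces later. We assume that, in every ball $B(x,r_0)$ centered on $\Gamma_i$, the object $K_i$ is the region below a graph with Lipschitz constant $L$ in suitable Cartesian coordinates. We also assume that $d\le r_0$ and that every surface point is within $br_0$ of another object, for some $b\ge1$. The local gap $\ell(x)$, defined in all of space, is the second smallest of the distances $\dist(x,K_i)$, or $r_0$ if that is less. It satisfies $|\nabla\ell|\le1$, and we set
\begin{align}
W_n=\int_\Gamma \ell^{-n}\,dS .
\end{align}
A conforming mesh is called $\delta$-graded if every triangle $T$ has diameter at most $\delta\ell(x)$ and inradius at least $\gamma\delta\ell(x)$ for all $x\in T$. Since $\ell$ is Lipschitz, such meshes are obtained by repeatedly quartering the triangles of a coarse mesh and removing the hanging nodes. They have
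\begin{align}
N\le C\delta^{-2}W_2 \label{Count}
\end{align}
unknowns. Here and below, $C$ and $\delta_0$ denote positive constants that depend only on $L$, $b$, and $\gamma$. In particular, they do not depend on $d$, $m$, or $\kappa$.

Our main result is that, on any $\delta$-graded mesh with $\delta\le\delta_0$,
\begin{gather}
0\le\En_h-\En\le C\delta\,|\En|, \label{MainE}\\
|\Fv_h-\Fv|\le C\delta\,\hbar cW_4,\qquad \hbar cW_4\le C|\En|/d . \label{MainF}
\end{gather}
The force error is measured against $\hbar cW_4$, the size of the proximity estimate of the force, because $\Fv$ itself can vanish. We will first express the determinant through projections and bound the energy from below. We then bound the Galerkin error of one scattering problem and sum it over the fluctuating fields.

Fix $\kappa>0$ and let $\mathcal H$ be the space of real fields in $H(\mathrm{curl};\mathbb R^3)$, with the inner product
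\begin{align}
(u,v)=\int\hat u\cdot\hat v\,dx,\qquad \hat u=(\kappa u,\curl u)\in\mathbb R^6 .
\end{align}
We write $\|u\|_U^2=\int_U|\hat u|^2dx$, and $P_Y$ for the orthogonal projection onto a subspace $Y$. The potential $a_n=\Gd_\kappa\Lambdav_n$ satisfies $(a_n,v)=\int_\Gamma\Lambdav_n\cdot v\,dS$, so $\Md$ is the Gram matrix of the $a_n$. For a union $A$ of objects, let $X_A$ be the orthogonal complement of the fields that vanish in $A$, with projection $P_A$. Given an incident field $f$, the total field $u=(1-P_A)f$ vanishes in $A$ and satisfies $(u,v)=(f,v)$ for every $v$ that vanishes in $A$. We abbreviate $X_{K_i}$ and $P_{K_i}$ to $X_i$ and $P_i$.

For closed subspaces $Y_i\subset X_i$, let $I(Y_1,\dots,Y_m)$ be the negative log determinant of the block operator $[P_{Y_i}P_{Y_j}]$ on $\bigoplus_iY_i$. This is the Gaussian information of Gelfand and Yaglom\cite{GY}, up to a factor of two, and a projection form of the scattering determinant\cite{KK}. If $Y_i$ is spanned by the $a_n$ on $\Gamma_i$, it equals $I_h$. If $Y_i=X_i$, it equals $I$. Indeed, by the trace theorem\cite{BCS}, $X_i$ is the orthogonal sum of the potentials of all surface currents on $\Gamma_i$ and the fields supported in $K_i$. The latter are orthogonal to every other $X_j$ and contribute only an identity block. With $Y=Y_2+\dots+Y_m$, a Schur complement gives
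\begin{align}
I(Y_1,\dots,Y_m)&=I(Y_2,\dots,Y_m)-\ln\det S(Y_1), \label{Schur}\\
S(Y_1)&=\left.(1-P_YP_{Y_1}P_Y)\right|_Y . \nonumber
\end{align}

The operator $S$ has an explicit lower bound, which we obtain with the exponential weights of Combes and Thomas\cite{CT}. Let $A$ and $A'$ be disjoint unions of objects and $\psi=\kappa\min(\dist(x,A),d)$. Since $|\nabla\psi|\le\kappa$,
\begin{align}
(u,e^{2\psi}u)=\int e^{2\psi}\left[|\hat u|^2+2(\curl u)\cdot(\nabla\psi\times u)\right]dx\ge0 . \nonumber
\end{align}
Take $u=f+f'$ with $f\in X_A$ and $f'\in X_{A'}$. The weight is constant on each of $A$ and $A'$, so this reads
\begin{align}
\|f\|^2+(1+e^{2\kappa d})(f,f')+e^{2\kappa d}\|f'\|^2\ge0 . \nonumber
\end{align}
Rescaling $f'$ gives $|(f,f')|\le\|f\|\|f'\|/\cosh\kappa d$. Hence the sums of subspaces above are closed, and
\begin{align}
\tanh^2\kappa d\le S\le1 . \label{Angle}
\end{align}
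Enlarging $Y_1$ decreases $S(Y_1)$, and any object can be labeled first. It follows that $0\le I_h\le I$, which is the left inequality in Equation \eqref{MainE}.

The remaining estimates use two coverings of $\Gamma$ by balls centered on it,
\begin{align}
Q_k&=B(x_k,\ell_k/64), & \ell_k&=\ell(x_k),\nonumber\\
B_p&=B(x_p,t_p), & t_p&=\delta\ell(x_p). \nonumber
\end{align}
In each family we choose the centers by the Vitali lemma, so that the balls shrunk by a factor of 4 cover $\Gamma$ and those shrunk by a factor of 20 are disjoint. Because $|\nabla\ell|\le1$, intersecting balls of a family have comparable radii, and each point lies in at most $C$ of them. For small $\delta$, the same is true of the enlarged balls $\lambda B_p$, where $\lambda\ge7$ is a constant fixed below. The sum $\sum_k\ell_k^{2-n}$ is within a factor $C$ of $W_n$. We call the $Q_k$ cells, and write $Q_A$ for the union of those centered on $\partial A$.

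To bound the energy from below, note that the map $c_A:u\mapsto(\curl u)|_A$ is a contraction from $\mathcal H$ to $L^2(A)$ with $c_A=c_AP_A$. For $A=K_2\cup\dots\cup K_m$ and $Y=X_A$, it follows that
\begin{align}
-\ln\det S(X_1)\ge\|P_1P_A\|_{HS}^2\ge\|c_{K_1}c_A^*\|_{HS}^2 \nonumber
\end{align}
in the Hilbert-Schmidt norm. The kernel of $c_{K_1}c_A^*$ is $(\nabla\nabla-\kappa^2\Id)g$. Its eigenvalues are $2(1+\kappa r)g/r^2$ and, twice, $-(1+\kappa r+\kappa^2r^2)g/r^2$. Iterating Equation \eqref{Schur}, we find
\begin{align}
I\ge\frac{3}{8\pi^2}\sum_{i<j}\int_{K_i}\!\int_{K_j}\frac{e^{-2\kappa r}}{r^6}
\ge\frac1C\sum_ke^{-C\kappa\ell_k}. \label{LowerI}
\end{align}
For the second inequality, each $Q_k$ contains a volume of at least $\ell_k^3/C$ of its own object, and a comparable volume of another object lies within $(b+1)\ell_k$ of $x_k$. Integration over $\kappa$ gives
\begin{align}
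|\En|\ge\hbar cW_3/C. \label{LowerE}
\end{align}
Since $\ell\ge d$ on $\Gamma$, this proves the second inequality in Equation \eqref{MainF}.

We now turn to the property of the RWG basis that controls the error. Suppose that $y\in\mathcal H$ is orthogonal to all the $a_n$ on $\partial A$. We claim that there is a field $w$, supported in the union of the $B_p$ centered on $\partial A$, such that
\begin{align}
w=y\ \text{ near }\partial A,\qquad \|w\|\le C\|y\|. \label{Lift}
\end{align}
Multiplying $y$ by a cutoff would cost a factor $1/(\kappa t_p)$, which diverges at low frequency. To avoid this we use local Helmholtz decompositions, in the spirit of Ref.~\cite{Schoberl}. Let $|\cdot|_p$ be the $L^2$ norm on $\lambda B_p$. On this ball there is an $L^2$ orthogonal splitting\cite{ABDG}
\begin{align}
y=z_p+\nabla\phi_p,\qquad t_p^{-1}|z_p|_p+|\nabla z_p|_p\le C|\curl y|_p . \label{Helm}
\end{align}
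We fix the constant in $\phi_p$ so that its mean $\langle\phi_p\rangle_{T_p}$ vanishes on a triangle $T_p$ containing $x_p$. The Poincar\'e and trace inequalities then give $|\phi_p|_p\le Ct_p|y|_p$.

Consider adjacent triangles $T$ and $T'$ in $\lambda B_p$. Their RWG function can be normalized so that its divergence is $1/|T|$ on $T$ and $-1/|T'|$ on $T'$, and its $L^2$ norm is then at most $C$. The orthogonality of $y$, the trace inequality, and Equation \eqref{Helm} give
\begin{align}
\left|\langle\phi_p\rangle_T-\langle\phi_p\rangle_{T'}\right|=\left|\int_\Gamma\Lambdav\cdot z_p\,dS\right|\le Ct_p^{1/2}|\curl y|_p . \nonumber
\end{align}
If $B_q$ meets $B_p$, then $2B_q\subset7B_p$, and the centers are joined by a path on the Lipschitz graph of length at most $3(1+L)t_p$. For $\lambda$ large enough, $T_q$ is therefore joined to $T_p$ by a chain of at most $C$ adjacent triangles in $\lambda B_p$. Thus $|\langle\phi_p-\phi_q\rangle_{T_q}|\le Ct_p^{1/2}|\curl y|_p$. Since $\nabla(\phi_p-\phi_q)=z_q-z_p$, the Poincar\'e inequality yields
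\begin{align}
\|\phi_p-\phi_q\|_{L^2(2B_q)}\le Ct_p^2\left(|\curl y|_p+|\curl y|_q\right). \label{Match}
\end{align}
Choose functions $0\le\theta_p\le1$ supported in $B_p$, with $|\nabla\theta_p|\le C/t_p$ and $\sum_p\theta_p=1$ near $\partial A$, and define
\begin{align}
w=\sum_p\left[\theta_pz_p+\nabla(\theta_p\phi_p)\right]-\sum_{p,q}\theta_q(\phi_p-\phi_q)\nabla\theta_p . \label{wdef}
\end{align}
Near $\partial A$ the double sum equals $\sum_p\phi_p\nabla\theta_p$, so $w=y$ there. The bounds on $z_p$, $\nabla\phi_p$, and $\phi_p/t_p$ by $C|y|_p$ give $\|w\|_{L^2}\le C\|y\|_{L^2}$. In $\curl w$ the gradients drop out, and each term of the double sum becomes $\nabla[\theta_q(\phi_p-\phi_q)]\times\nabla\theta_p$. Equations \eqref{Helm} and \eqref{Match} then give $\|\curl w\|_{L^2}\le C\|\curl y\|_{L^2}$. These two separate bounds prove Equation \eqref{Lift} for every $\kappa$.

Next we show that a thin layer holds only a small part of the energy of a total field, using the domain variation method of Savar\'e\cite{Savare}. Call $u$ a local solution in an open set $U$ if it vanishes in $A\cap U$ and $(u,v)=0$ for all $v$ that vanish in $A$ and are supported in $U$. Let $u$ be a local solution in $B=B(x_0,r)$, with $x_0\in\partial A$ and $r\le\ell(x_0)$. Let $U_s$ be the part of $\frac12B$ within a distance $sr$ of $A$. Then
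\begin{align}
\|u\|_{U_s}^2\le Cs\,\|u\|_B^2 . \label{Layer}
\end{align}
It suffices to consider small $s$. Take a smooth $0\le\eta\le1$ that equals one on $\frac12B$ and is supported in $\frac34B$, with $|\nabla\eta|\le8/r$. Set $\Phi(x)=x-(1+L)sr\,\eta(x)e_3$, where $e_3$ is the upward direction of the graph. This diffeomorphism has $|D\Phi-1|\le Cs$, and it maps both $A\cap B$ and $U_s$ into $A$. The pullback of $u$ obeys
\begin{align}
v&=D\Phi^T(u\circ\Phi),\nonumber\\
\curl v&=(\det D\Phi)\,D\Phi^{-1}\left[(\curl u)\circ\Phi\right], \label{Pull}
\end{align}
so $\|v\|_B^2\le(1+Cs)\|u\|_B^2$. Since $v-u$ is an admissible test field, $\|v-u\|_B^2=\|v\|_B^2-\|u\|_B^2\le Cs\|u\|_B^2$. As $v=0$ in $U_s$, Equation \eqref{Layer} follows.

These two facts bound the Galerkin error. Suppose that the sources of $f$ avoid $A\cup Q_A$, meaning that $(f,v)=0$ for all $v$ that vanish outside this set, and let $u=(1-P_A)f$. Let $y\in X_A$, and let $w$ be any field that equals $y$ near $\partial A$ and has $(f,w)=0$. Then $y-w$ splits into a field supported in $A$ and a field that vanishes in $A$. The first is orthogonal to both $f$ and $u$, and the second is orthogonal to $f-u\in X_A$. Therefore
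\begin{align}
(f,y)=(f-u,y)=(f-u,w)=-(u,w). \label{Dual}
\end{align}
Let $P_{A,h}$ project onto the span of the $a_n$ on $\partial A$. The norm of $(P_A-P_{A,h})f$ is the supremum of $(f,y)$ over unit vectors $y\in X_A$ orthogonal to that span. For these $y$ we take $w$ from Equation \eqref{Lift}. Its support is covered by the layers $U_s$ of the cells $Q_k$, with $s=128\delta$. Equation \eqref{Layer} thus gives
\begin{align}
0\le\left(f,(P_A-P_{A,h})f\right)\le C\delta\,\|u\|_{Q_A}^2 . \label{Galerkin}
\end{align}
Note that the right side contains only the total field close to the surface. This is what will make the result uniform in the gap.

To sum Equation \eqref{Galerkin} over infinitely many incident fields, we need three further properties of local solutions. The first is exponential decay. Test the equation with $\chi u$, where $\chi$ is radial and falls from one to zero across a thin spherical shell, and use $|u||\curl u|\le|\hat u|^2/2\kappa$. The energy $e(r)$ on the source-free side of a sphere of radius $r$ then satisfies
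\begin{align}
2\kappa\,e(r)\le|e'(r)| . \label{Decay}
\end{align}
It therefore drops by at least a factor $e^{-2\kappa t}$ when the sphere recedes a distance $t$ from the sources.

The second is a mean value formula. In a ball $B(x,r)$ free of conductors and sources, each component of $\hat u$ solves $\nabla^2\hat u=\kappa^2\hat u$. Hence $\hat u(x)$ is the mean of $\hat u$ over the ball multiplied by $\mu(\kappa r)$, where $\mu(t)=t^3/[3(t\cosh t-\sinh t)]\le Ce^{-t/2}$. For a unit vector $\xi\in\mathbb R^6$, the $\xi$ component of this weighted mean is a bounded functional on $\mathcal H$. It is represented by a field $f_{x,\xi}$ with sources in the ball, so that
\begin{align}
\xi\cdot\hat u(x)=(f_{x,\xi},u),\qquad\|f_{x,\xi}\|^2\le Cr^{-3}e^{-\kappa r}. \label{Mean}
\end{align}
In the same way, $|\hat u(x)|^2\le Cr^{-3}\|u\|_{B(x,r)}^2$.

The third concerns the singular values $\sigma_n$ of the restriction of local solutions from $B$ to $\frac12B$, a map familiar from multiscale finite elements\cite{BL}. Here $B$ is as in Equation \eqref{Layer}. For $s\le1/2$, the restriction to $U_s$ has norm at most $Cs^{1/2}$. At any other point of $\frac12B$, the mean value bound and Bessel's inequality give $\sum_n|\hat u_n(x)|^2\le C(sr)^{-3}$ for every family of local solutions that is orthonormal on $B$. The restriction to those points thus has Hilbert-Schmidt norm at most $Cs^{-3/2}$. With $s=n^{-1/4}/2$,
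\begin{align}
\sigma_n\le Cs^{1/2}+Cs^{-3/2}n^{-1/2}\le Cn^{-1/8}. \nonumber
\end{align}
The restriction from $B$ to $\frac1{32}B$ is a product of five such maps. Its singular values are at most $Cn^{-5/8}$, and are square summable. Now let $u_n$ be orthonormal in $\mathcal H$ and be local solutions in $B(x_k,3\ell_k/4)$. We pass to $B=B(x_k,\ell_k/2)$ by Equation \eqref{Decay} and then to $Q_k=\frac1{32}B$, obtaining
\begin{align}
\sum_n\|u_n\|_{Q_k}^2\le Ce^{-\kappa\ell_k/2}. \label{Sum}
\end{align}

We can now compare the determinants by replacing the exact spaces with the RWG spaces one object at a time. In Equation \eqref{Schur}, replace $Y_1=X_1$ by its RWG subspace $Y_1'$, while each of the other spaces is either exact or discrete. Write $S=S(X_1)$. Let $e_n$ be an orthonormal eigenbasis of the trace class operator $S^{-1/2}[S(Y_1')-S]S^{-1/2}$, with eigenvalues $\alpha_n$, and put $f_n=S^{-1/2}e_n$. The decrease in $I$ is
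\begin{align}
\sum_n\ln(1+\alpha_n),\qquad \alpha_n=\left(f_n,(P_1-P_{Y_1'})f_n\right). \label{Step}
\end{align}
The $f_n$ can be very large when the gap is small. However, their total fields $u_n=(1-P_1)f_n$ are orthonormal, because $(u_n,u_{n'})=(f_n,Sf_{n'})$. Their sources lie in the other objects, so Equations \eqref{Galerkin} and \eqref{Sum} apply with $A=K_1$. Using $\ln(1+\alpha)\le\alpha$ and adding the $m$ replacements, each of which involves only the cells of its own object, we find
\begin{align}
0\le I-I_h\le C\delta\sum_ke^{-\kappa\ell_k/2}. \label{UpperI}
\end{align}
Integration gives $\En_h-\En\le C\delta\hbar cW_3$. Together with Equation \eqref{LowerE}, this proves Equation \eqref{MainE}.

At a positive temperature, the integral is replaced by the Matsubara sum, whose static term is the limit $\kappa\to0$ taken with half weight. Each exponential in Equations \eqref{LowerI} and \eqref{UpperI} then sums to a hyperbolic cotangent. Since $\coth t\le\nu\coth\nu t$ for $\nu\ge1$, the two sums are comparable cell by cell. Equation \eqref{MainE} therefore holds for the free energy as well, with a constant independent of the temperature.

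Curved objects are in practice replaced by polyhedra, and this error can be bounded in the same way. Suppose the true objects are Lipschitz solids $\tilde K_i=\Phi(K_i)$, where $\Phi$ is a Lipschitz map of space that is the identity outside $Q_K$ and has $|D\Phi-1|\le C\delta$. This covers a $\delta$-graded mesh inscribed in a $C^2$ surface with reach at least $r_0$. There the normal offset of a facet is $O(\delta^2\ell)$ and its slope is $O(\delta)$, and the offset can be tapered to zero over a fixed fraction of $\ell$. Let $f$ and $u$ be as in Equation \eqref{Galerkin}, and let $\tilde u$ be the pullback of $(1-P_{\tilde A})f$ by the part of $\Phi$ that acts in $Q_A$. By Equation \eqref{Pull}, every $v$ that vanishes in $A$ satisfies
\begin{align}
(\tilde u-u,v)=-\beta(\tilde u,v),\qquad|\beta(\tilde u,v)|\le C\delta\|\tilde u\|_{Q_A}\|v\|_{Q_A}, \nonumber
\end{align}
where $\beta$ is the change in the inner product. Taking $v=\tilde u-u$ gives $\|\tilde u\|_{Q_A}\le2\|u\|_{Q_A}$ for small $\delta$. Taking $v=u$ then gives
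\begin{align}
\left|\left(f,(P_A-P_{\tilde A})f\right)\right|=|(u,\tilde u-u)|\le C\delta\|u\|_{Q_A}^2 . \label{Geom}
\end{align}
We deform one object at a time and use Equation \eqref{Step} with $Y_1'=X_{\tilde K_1}$. The other objects, deformed or not, stay outside the balls $B(x_k,3\ell_k/4)$ centered on $\Gamma_1$, so Equation \eqref{Sum} still applies. Since $|\alpha_n|\le C\delta\le1/2$, we have $|\ln(1+\alpha_n)|\le2|\alpha_n|$. The energy $\tilde\En$ of the curved objects thus satisfies
\begin{align}
|\En_h-\tilde\En|\le C\delta\,|\tilde\En| . \label{Curved}
\end{align}

For the force, we write the derivative of the determinant as an integral of the Maxwell stress over the gap, as in stress tensor methods\cite{Rodriguez,Xiong,FSC}. Let $\theta$ be the function of $\dist(x,K_1)/\ell(x)$ that equals one below $1/4$, equals zero above $1/2$, and is linear in between. Let $\Omega$ be the shell where it varies. In $\Omega$ the nearest object is $K_1$, $|\nabla\theta|\le6/\ell$, and the ball $B(x,\ell(x)/8)$ avoids $K\cup Q_K$. From now on $f_{x,\xi}$ refers to this ball. Every $x\in\Omega$ also lies in some $B(x_k,2\ell_k)$ with $x_k\in\Gamma_1$ and $\ell_k\le2\ell(x)$, so
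\begin{align}
\int_\Omega\ell^{-5}dx\le CW_4 . \label{Shell}
\end{align}
For a unit vector $e$, the map $x\mapsto x+\tau\theta(x)e$ translates $K_1$ by $\tau e$ and fixes the other objects. Pulling back by this map leaves the currents unchanged. By Equation \eqref{Pull}, it changes the inner product to $(u,v)+\tau\int_\Omega\hat u\cdot\Sigma\hat v\,dx+O(\tau^2)$, where
\begin{align}
\Sigma=\begin{bmatrix}-\sigma&0\\0&\sigma\end{bmatrix},\qquad
\sigma=e\,\nabla\theta^T+\nabla\theta\,e^T-(e\cdot\nabla\theta)\Id . \nonumber
\end{align}
The derivative of $[\Md]_{nn'}$ is therefore $-\int_\Omega\hat a_n\cdot\Sigma\hat a_{n'}dx$, while $\Md_\infty$ is constant. If $Z$ is the span of all the $a_n$, it follows that $e\cdot\Fv_h$ equals
\begin{align}
F[Z]&=\frac{\hbar c}{2\pi}\int_0^\infty d\kappa\int_\Omega\Tr\left[\Sigma(x)\Pi_Z(x)\right]dx, \label{Stress}\\
\Pi_Z(x)&=\sum_{n,n'}[\Md^{-1}]_{nn'}\,\hat a_n(x)\,\hat a_{n'}(x)^T . \label{Pi}
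\end{align}
By Equation \eqref{Mean}, this symmetric $6\times6$ matrix satisfies
\begin{align}
\xi\cdot\Pi_Z(x)\xi=\|P_Zf_{x,\xi}\|^2\le C\ell^{-3}e^{-\kappa\ell/8}. \label{PiBound}
\end{align}

The equality in Equation \eqref{PiBound} defines $\Pi_Z$ for any closed $Z\subset X_K$, and the exact force is $e\cdot\Fv=F[X_K]$. To see this, exhaust each $X_i$ by finite dimensional spaces that move with the object, and integrate Equation \eqref{Stress} over a short displacement with $\theta$ held fixed. The determinants converge because the operator is of trace class, and the stress integrals converge by the bound in Equation \eqref{PiBound}. The limiting integrand is continuous in the displacement, by the argument that led to Equation \eqref{Geom}, so the limit can be differentiated. Equation \eqref{Galerkin} with $A=K$ and $f=f_{x,\xi}$, together with $\|u\|\le\|f\|$, now gives
\begin{align}
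0\le\Pi_{X_K}(x)-\Pi_Z(x)\le C\delta\,\ell^{-3}e^{-\kappa\ell/8}. \nonumber
\end{align}
Since $|\Sigma|\le C/\ell$, Equations \eqref{Shell} and \eqref{Stress} complete the proof of Equation \eqref{MainF}. Equation \eqref{Geom} bounds $\Pi_{X_K}-\Pi_{X_{\tilde K}}$ by the same quantity, so the force estimate also holds for curved objects.

One may ask whether a better basis could reach the same accuracy with far fewer unknowns. The rank of $1-S(Y_1)$ is at most the dimension of $Y_1$. Equations \eqref{Schur} and \eqref{Angle} therefore give $I_h\le-2N\ln\tanh\kappa d$ for any $N$ basis currents on the objects, even if they are chosen anew at each frequency. Using $\int_0^\infty\ln\tanh t\,dt=-\pi^2/8$,
\begin{align}
|\En_h|\le\frac{\pi\hbar c}{8d}\,N . \label{Capacity}
\end{align}
By Equation \eqref{LowerE}, any Galerkin determinant that captures even half of the energy needs
\begin{align}
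N\ge\frac{4d|\En|}{\pi\hbar c}\ge\frac{dW_3}{C}. \label{Necessary}
\end{align}
For two spheres of radius $R$, the local gap is comparable to $d+s^2/R$ at a distance $s$ from the point of closest approach. Both $W_2$ and $dW_3$ are then comparable to $R/d$. For two capsules side by side with length proportional to $R$, both are comparable to $(R/d)^{3/2}$. In each case Equations \eqref{Count} and \eqref{Necessary} agree in their dependence on the gap. At fixed accuracy, the graded RWG basis is thus optimal up to a constant factor, whereas a uniform mesh that resolves the gap has at least of order $(R/d)^2$ unknowns.

Equation \eqref{Necessary} limits what a single determinant can do. Equation \eqref{Stress}, however, allows a different basis at each point of the gap. For $x\in\Omega$, put $\rho=\ell(x)/\delta$, and let $Z(x)$ be spanned by the potentials of those RWG functions that are supported in $B(x,3\rho)$. We claim that, for $f=f_{x,\xi}$,
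\begin{align}
\|(P_K-P_{Z(x)})f\|^2\le C\left(\delta+e^{-\kappa\rho}\right)\|f\|^2 . \label{Local}
\end{align}
This is trivial if $\kappa\rho<1$. Otherwise, let $y\in X_K$ be a unit vector orthogonal to $Z(x)$. We construct $w$ by Equation \eqref{wdef}, keeping only the $B_p$ that meet $B(x,2\rho)$. These have $t_p\le4\delta\rho$, so for small $\delta$ the construction uses only RWG functions in $B(x,3\rho)$. It gives $\|w\|\le C$, and $w=y$ near $\Gamma$ inside $B(x,2\rho)$. Let $\chi$ be the radial function that falls linearly from one to zero between the radii $\rho$ and $2\rho$. Multiplication by $\chi$ or $1-\chi$ has norm at most $1+1/(\kappa\rho)\le2$. The field $\chi w+(1-\chi)y$ equals $y$ near all of $\Gamma$ and vanishes on the sources of $f$, so it can be used in Equation \eqref{Dual}. Its first term contributes at most $C\delta^{1/2}\|u\|$ by Equation \eqref{Layer}. Its second term contributes at most $2e^{-\kappa(\rho-\ell/8)}\|u\|$ by Equation \eqref{Decay}. This proves Equation \eqref{Local}.

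Since $\int_0^\infty(\delta+e^{-\kappa\rho})e^{-\kappa\ell/8}d\kappa\le9\delta/\ell$, using $Z(x)$ in Equation \eqref{Stress} still gives the force to within $C\delta\hbar cW_4$. The matrix to be inverted in Equation \eqref{Pi} is now a local block of $\Md$, of some size $N(x)$. This size can be large if a much narrower gap lies near $x$, but such points carry little weight. Each cell meets at most $C\delta^{-2}$ RWG functions, and only cells with $|x-x_k|\le4\rho$ contribute to $N(x)$. By volume counting, at most $C\delta^{-3}$ of them have $\ell_k\ge\ell(x)$. For the others, fix $k$ and an integer $j\ge0$. The points $x$ with $2^j\ell_k<\ell(x)\le2^{j+1}\ell_k$ to which $Q_k$ contributes lie within $2^{j+3}\ell_k/\delta$ of $x_k$. The integral of $\ell^{-5}$ over them is at most $C\delta^{-3}4^{-j}\ell_k^{-2}$. Summing over $j$ and $k$,
\begin{align}
\int_\Omega N(x)\,\ell^{-5}dx\le C\delta^{-5}W_4 .
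\end{align}
By this bound and Equation \eqref{PiBound}, discarding all points with $N(x)>\delta^{-6}$ changes the force by at most $C\delta\hbar cW_4$.

The remaining integral is evaluated by importance sampling, as is done for scalar fields in worldline methods\cite{Gies}. We pick a cell on $\Gamma_1$ with probability proportional to $\ell_k^{-2}$ and then a uniform point $x$ in $B(x_k,2\ell_k)$. The resulting density satisfies $p(x)\ge\ell(x)^{-5}/(CW_4)$ on $\Omega$. We draw $\kappa$ from the density $(\ell/8)e^{-\kappa\ell/8}$ and record
\begin{align}
\frac{\hbar c}{2\pi}\,\frac{8e^{\kappa\ell/8}}{\ell\,p(x)}\Tr\left[\Sigma(x)\Pi_{Z(x)}(x)\right],
\end{align}
or zero if $x\notin\Omega$ or $N(x)>\delta^{-6}$. By Equation \eqref{PiBound}, every sample is bounded by $C\hbar cW_4$, and we have shown that the bias is at most $C\delta\hbar cW_4$. The same samples serve for all three directions $e$. The mean $\Fv_{\rm loc}$ of $\lceil\delta^{-2}\rceil$ independent samples therefore has the root mean square error
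\begin{align}
\left\langle|\Fv_{\rm loc}-\Fv|^2\right\rangle^{1/2}\le C\delta\,\hbar cW_4 . \label{MC}
\end{align}
This is the accuracy of the full determinant in Equation \eqref{MainF}, and it includes the frequency integration. It requires at most $\lceil\delta^{-2}\rceil$ linear systems, each with at most $\delta^{-6}$ unknowns and six right-hand sides, whatever the gap and the number of objects. This count leaves out the geometric work of building the mesh and locating the sampled points in it.

\section{Conclusion}
We have shown that grading an RWG mesh by the local gap makes the relative error of the RRWJ and A-EFIE Casimir energies uniformly small as the objects approach contact, with a corresponding bound for the force. Each unknown can capture at most $\pi\hbar c/8d$ of the energy, so for spheres and capsules no other basis improves the growth of the matrix size with $R/d$. For the force, sampling local problems removes that growth altogether. The results assume exact matrix entries and exact arithmetic, and the bounds for the determinant also assume an exact frequency integral. We have not evaluated the constants, optimized the powers of $\delta$, or performed numerical tests, so the gap at which local sampling becomes the cheaper method remains to be found. Natural next steps are higher order bases, a local formula for the energy, and penetrable materials, where the skin depth enters as a second local length.

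\end{document}
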